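\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{aremark}[theorem]{Remark}
\newenvironment{remark}{\begin{aremark}\rm}{\end{aremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\widehat{\nu}_n^L}

\begin{document}

\title{Jacobians of Random Neural Networks:\\ The Case of Arbitrary Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singular values of the input-output Jacobian of a random fully connected network of width $n$ and depth $L$. For fixed $L$ their limiting distribution is a free multiplicative convolution, as proved by Pastur and by Yang for Gaussian weights and by Pastur and Slavin for weights with four moments. We prove that the formula holds in the Kolmogorov distance uniformly in the depth. If it is written with the empirical distributions of the derivatives of the activation function, it holds for all $L$ simultaneously and for every activation function, provided that the weights have finite variance and, say, a bounded density. For Gaussian weights the error is $O(\sqrt{\log n/n})$ with an absolute constant. For bounded activation functions with bounded derivative, Gaussian biases and a stable variance recurrence, the non-random mean field formula holds for arbitrary weights of finite variance whenever $\log L=o(n)$. For Gaussian weights its error is $O(\sqrt{\log (nL)/n})$ with probability $1-n^{-2}$. This range and this rate are optimal.
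\end{abstract}

\section{Introduction}

The singular values of the input-output Jacobian describe how a neural network transmits perturbations and gradients, and their distribution at a random initialization is used to compare architectures and activation functions \cite{PSG}. The formulas for this distribution are derived at infinite width and fixed depth, but their main use is at large depth. This paper deals with their validity when the depth is not restricted.

Consider a feed-forward network with layers of width $n$, a non-random input $x^0\in\R^n$ and the recurrence
\begin{equation}
y^l=n^{-1/2}X^lx^{l-1}+b^l,\qquad x^l_j=\varphi(y^l_j),\qquad j=1,\dots,n,\quad l\ge1. \label{rec}
\end{equation}
The entries of the $n\times n$ matrices $X^l$ are copies of a random variable $\xi$ with
\begin{equation}
\E\xi=0,\qquad \E\xi^2=1, \label{xi}
\end{equation}
the biases $b^l_j$ are identically distributed, and all these variables are independent. Our probability bounds are summable in $n$, so the statements made with probability 1 do not depend on how different widths are coupled. Set
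\[
D^l_n=\mathrm{diag}\{\varphi'(y^l_j)\}_{j=1}^n,\qquad K_n^l=(D_n^l)^2,\qquad J_n^L=n^{-L/2}D_n^LX^L\cdots D_n^1X^1 .
\]
Then $J^L_n$ is the Jacobian $\partial x^L/\partial x^0$, and its squared singular values are the eigenvalues of $M_n^L=J_n^L(J_n^L)^T$. We have
\begin{equation}
M_n^0=\mathbf 1,\qquad M_n^l=n^{-1}D_n^lX^lM_n^{l-1}(X^l)^TD_n^l . \label{mrec}
\end{equation}
We write $\nu_A$ for the Normalized Counting Measure (NCM) of the eigenvalues of a matrix $A$, and we call the diagonal entries of $K_n^l$ the gates.

Pennington, Schoenholz and Ganguli \cite{PSG} expressed the $n\to\infty$ limit of $\nu_{M_n^L}$ as a free multiplicative convolution, treating the gates as if they were independent of the weights. Pastur \cite{Pa} proved their formula for Gaussian weights and biases and bounded $\varphi,\varphi'$. Yang \cite{Ya} obtained it from a general freeness principle, Pastur and Slavin \cite{PS} extended it to $\E\xi^4<\infty$, and Collins and Hayase \cite{CH} treated orthogonal weights. See also \cite{MHS} for the moment method and \cite{Da,Be26} for the norm of such products. In all these works $n\to\infty$ at fixed $L$.

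For growing depth the whole spectrum has been studied for linear networks, where $D_n^l=\mathbf 1$. Hanin and Paouris \cite{HP} proved for Gaussian weights that the NCM of $(M_n^L)^{1/L}$ tends to the uniform law as $n,L\to\infty$ at any relative rate. Hanin and Jiang \cite{HJ} extended this to weights with a bounded density and four moments. Lyapunov exponents at fixed $n$ were computed in \cite{Ne} and, for Bernoulli gates independent of the weights, in \cite{Ha26}. We know of no result on $\nu_{M_n^L}$ for the nonlinear network (\ref{rec}) with $L\to\infty$.

The difficulty is the dependence of $D_n^l$ on $X^l$. For Gaussian weights it can be removed by a rank one perturbation of each layer (cf.\ \cite{CH,Ya}), but the resulting error $L/n$ is useless for $L\ge n$. Besides, the spectrum spreads over exponentially many scales, so estimates involving the norms of the factors deteriorate with $L$.

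Our goal is to prove the formula uniformly in $L$. We work with the elementary symmetric functions $e_k$ of the eigenvalues and show that
\begin{equation}
e_k(M_n^l)\approx \frac{k!}{n^k}\,e_k(K_n^l)\,e_k(M_n^{l-1}) \label{idea}
\end{equation}
up to a factor $e^{o(n)}$, however ill-conditioned $M_n^{l-1}$ and $K_n^l$ are. After $L$ layers the error in $n^{-1}\log\det(1+tM_n^L)$ is $o(L)$. The free convolution has a density $O(1/L)$ in the variable $\log\lambda$, and this compensates for the factor $L$.

Several ingredients have known origins. For independent gates (\ref{idea}) is exact in the mean and is an instance of the finite free convolution \cite{MSS}, whose relation to the $S$-transform is studied in \cite{AFPU}. Volumes of $k$-frames are the main tool of \cite{Ne,HP,HJ}. We handle the dependence by a comparison with Ros\'en's order sampling \cite{Ro}. The Gaussian rate comes from a duality formula of a known type (see \cite{Fo,Os}) and from an argument in the spirit of Erd\H{o}s and Tur\'an \cite{ET}.

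Section 2 contains the main theorems and derives them from a theorem on a single layer. That theorem and the necessary lemmas are proved in Section 3. The letters $c,C$ denote positive constants, and $n\ge2$ throughout.

\section{Main Results and their Proofs.}

All spectral measures below are compactly supported probability measures on $[0,\infty)$. Let $\boxtimes$ be the free multiplicative convolution and $\nu_{MP}$ the Marchenko--Pastur law with parameter 1. The binary operation of \cite{Pa} is
\[
\nu\diamond\nu'=\nu\boxtimes\nu_{MP}\boxtimes\nu' .
\]
It is commutative and associative. We use the Kolmogorov distance in the form
\[
d(\nu,\nu')=\sup_{s\in\R}|F_\nu(s)-F_{\nu'}(s)|,\qquad F_\nu(s)=\nu((e^{-s},\infty)).
\]
It is unchanged by the substitution $\lambda\mapsto\lambda^{1/L}$, so it remains informative at every depth. Our first theorem compares $\nu_{M_n^L}$ with
\[
\hn=\nu_{K_n^1}\diamond\dots\diamond\nu_{K_n^L}\diamond\delta_1 .
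\]
It uses the following condition, which holds if $\xi$ has a bounded density or just a H\"older continuous distribution function:
\begin{equation}
\sup_{a\in\R}\E|\xi-a|^{-\varkappa}<\infty\quad\text{for some }\varkappa>0. \label{H}
\end{equation}

\begin{theorem}\label{t:emp}
Let $\varphi$ and $\varphi'$ be any Borel functions, and let the input and the law of the biases be arbitrary. All of them may depend on $n$.

(i) Assume (\ref{xi}) and (\ref{H}). For every $\eps>0$ there are $c>0$ and $n_0$, depending only on $\eps$ and the law of $\xi$, such that
\[
\PP\{d(\nu_{M_n^L},\hn)>\eps\}\le e^{-cnL},\qquad n\ge n_0,\ L\ge1 .
\]
In particular, $\sup_{L\ge1}d(\nu_{M_n^L},\hn)\to0$ with probability 1 as $n\to\infty$.

(ii) If $\xi$ is standard Gaussian, then with an absolute constant $C$
\[
\PP\big\{d(\nu_{M_n^L},\hn)>C\sqrt{\log n/n}\big\}\le n^{-3L},\qquad n\ge2,\ L\ge1 .
\]
\end{theorem}

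We pass now to the non-random formula. Let $\varphi,\varphi'$ be fixed, let $\gamma$ be a standard Gaussian variable, and assume as in \cite{Pa} that
\begin{equation}
b^l_j\sim N(0,\sigma_b^2),\quad\sigma_b>0,\quad |\varphi|\le\Phi_0,\quad|\varphi'|\le\Phi_1,\quad q_n^1:=n^{-1}|x^0|^2+\sigma_b^2\to q^1. \label{mf}
\end{equation}
Put $\mathcal Q(q)=\sigma_b^2+\E\varphi^2(\gamma\sqrt q)$ and $q^{l+1}=\mathcal Q(q^l)$. Let $\nu_{K^l}$ be the law of $(\varphi'(\gamma\sqrt{q^l}))^2$, and
\[
\nu_{M^L}=\nu_{K^1}\diamond\dots\diamond\nu_{K^L}\diamond\delta_1 .
\]
To follow the non-random sequence $q^l$ over unboundedly many layers we need its stability: for some $\varrho<1$
\begin{equation}
|\log\mathcal Q(q)-\log\mathcal Q(q')|\le\varrho\,|\log q-\log q'|,\qquad q,q'\ge\sigma_b^2. \label{S}
\end{equation}

\begin{theorem}\label{t:mf}
Assume (\ref{xi}) and (\ref{mf}). If $\xi$ is not Gaussian, assume also that $\max_j|x_j^0|=o(n^{1/2})$. Write $d_n^L=d(\nu_{M_n^L},\nu_{M^L})$.

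(i) If $L_n$ is bounded, or if (\ref{S}) holds and $\log L_n=o(n)$, then $\max_{L\le L_n}d_n^L\to0$ with probability 1.

(ii) If (\ref{H}) and (\ref{S}) hold and $|\log|\varphi'(y)||\le C(1+|y|)$, then $\sup_{L\ge1}\E d_n^L\to0$.

(iii) If $\xi$ is Gaussian, (\ref{S}) holds and $q_n^1=q^1$, then there is $C=C(\varphi,\sigma_b,q^1)$ such that
\[
\PP\big\{d_n^L>C\sqrt{\log(nL)/n}\big\}\le n^{-2},\qquad n\ge2,\ L\ge1 .
\]

(iv) If $\xi$ is Gaussian and $\varphi(y)=\tanh(\max\{y,0\})$, then (\ref{S}) holds and, with an absolute $c>0$,
\[
\PP\big\{d_n^L\ge c\min\{1,\sqrt{\log(nL)/n}\}\big\}\ge1-\exp(-c\sqrt{L/n}),\qquad n\ge2,\ L\ge1 .
\]
Thus neither the range in (i) nor the rate in (iii) can be improved.
\end{theorem}

\begin{remark}\label{r:main}
(i) The main theorem of \cite{Pa} is contained in Theorem \ref{t:mf} (i) with Gaussian $\xi$ and constant $L_n$. Condition (\ref{S}) holds if, on each semiaxis, $\varphi^2(y)$ is nondecreasing and $\varphi^2(y)/y^2$ is nonincreasing in $|y|$. Indeed, then $\mathcal Q(q)\le\mathcal Q(aq)\le\sigma_b^2+a(\mathcal Q(q)-\sigma_b^2)$ for $a\ge1$, whence $0\le q\mathcal Q'/\mathcal Q\le\Phi_0^2/(\Phi_0^2+\sigma_b^2)$. This covers all multiples of $\tanh$, $\arctan$ and hard tanh. The first two also satisfy the condition on $\varphi'$ in Theorem \ref{t:mf} (ii).

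(ii) Condition (\ref{H}) cannot simply be omitted from Theorem \ref{t:emp} (i), as observed in \cite{HJ}. If $\xi$ has an atom and $\varphi(y)=y$, then almost surely some $X^l$ has equal entries, and the supremum over $L$ is at least $1-1/n$.

(iii) For fixed $L$ and $|\varphi'|\le\Phi_1$ it can be omitted, for any biases, if $d$ is replaced by the L\'evy distance. The proof of Theorem \ref{t:emp} (i) applies to the product with the same $D_n^l$ and with $(X^l+\eta G^l)/\sqrt{1+\eta^2}$ in place of $X^l$, where the $G^l$ are independent standard Gaussian matrices. Almost surely, for large $n$, all but $\delta n$ singular values of $n^{-1/2}X^l$ are at most $2\delta^{-1/2}$. So the two products differ by a matrix of rank $2L\delta n$ plus a matrix of norm $C(\delta,L,\Phi_1)\eta$. Let $\eta\to0$ and then $\delta\to0$. Thus the fourth moment assumed in \cite{PS} is not needed.

(iv) Let $q^1=\mathcal Q(q^1)$ and $\nu_K=\nu_{K^1}\ne\delta_0$, and let $n,L\to\infty$ under the conditions of Theorem \ref{t:mf} (i) or (ii). By Lemma \ref{l:free} (i), (iii), for $0<x<\int\lambda\,\nu_K(d\lambda)$ the fraction of eigenvalues of $(M_n^L)^{1/L}$ exceeding $x$ tends in probability to the positive root $u$ of
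\[
\int\frac{\lambda\,\nu_K(d\lambda)}{x+u\lambda}=1 .
\]
This is the law known for independent and for free factors \cite{Ne,Ka}.

(v) We do not obtain rates for non-Gaussian weights. We also do not claim that the bound of Theorem \ref{t:emp} (ii) is optimal. Optimality is proved only for the non-random formula.
\end{remark}

In the proofs we use, for $z\in\mathbb C\setminus(-\infty,0]$, the functions
\[
\Lambda_\nu(z)=\int\log(1+z\lambda)\,\nu(d\lambda),\qquad u_\nu(z)=z\Lambda_\nu'(z)=\int\frac{z\lambda}{1+z\lambda}\,\nu(d\lambda).
\]
Consider the even probability densities $p_\vartheta(s)=\sin\vartheta/(2\vartheta(\cosh s+\cos\vartheta))$, $0<\vartheta<\pi$, and their limit $p_0$. They tend to $\delta_0$ as $\vartheta\to\pi$, and Fubini's theorem gives
\begin{equation}
u_\nu(e^s)=(F_\nu*p_0)(s),\qquad \Im\Lambda_\nu(e^{s+i\vartheta})=\vartheta\,(F_\nu*p_\vartheta)(s). \label{conv}
\end{equation}

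\begin{proof}[Proof of Theorem \ref{t:emp}]
Given the first $l-1$ layers, the pairs consisting of the $j$th row of $X^l$ and the $j$th gate of $K_n^l$ are i.i.d. By (\ref{mrec}) we can apply Theorem \ref{t:one} conditionally, with $R=M_n^{l-1}$. Denote the quantities of that theorem by $\zeta_k^l$, $\zeta_\pm^l$ and $\Gamma^l$. If one of $K_n^1,\dots,K_n^L$ vanishes, then $\nu_{M_n^L}=\hn=\delta_0$, so we disregard this case. By Lemma \ref{l:free} (iii) the function $F_{\hn}$ is $2/L$-Lipschitz. Set $\Delta(w)=(\Lambda_{\nu_{M_n^L}}-\Lambda_{\hn})(e^w)$. By Lemma \ref{l:disc}, for real $s$
\begin{equation}
\sum_{l=1}^L\log\zeta^l_{k(s)}-CL\log n\le n\Delta(s)\le\sum_{l=1}^L\log\zeta^l_++CL\log n, \label{key}
\end{equation}
where $k(s)$ is an integer nearest to $nu_{\hn}(e^s)$.

(i) Take $\eta=\eta(\eps)$ from Lemma \ref{l:inv} (i). Successive conditioning and Theorem \ref{t:one} (i) give
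\[
\E\prod_{l\le L}\zeta^l_+\le e^{L\,o(n)},\qquad \E\prod_{l\le L}(\zeta^l_-)^{-\varkappa/4}\le e^{L\,o(n)} .
\]
By Markov's inequality, for large $n$ and outside an event of probability $e^{-cnL}$, both $\sum_l\log\zeta^l_+$ and $-\sum_l\log\zeta^l_-$ are at most $\eta nL/2$. Then $|\Delta|\le\eta L$ on $\R$ by (\ref{key}), and Lemma \ref{l:inv} (i) gives $d(\nu_{M_n^L},\hn)\le\eps$. The last assertion follows by summing over $L$ and using the Borel--Cantelli lemma.

(ii) Put $\mu_l=\nu_{K_n^L}\diamond\dots\diamond\nu_{K_n^{l+1}}\diamond\nu_{M_n^l}$, so that $\mu_0=\hn$ and $\mu_L=\nu_{M_n^L}$. Almost surely no $M_n^l$, $l\le L$, vanishes. The measure $\mu_l$ is obtained from $\mu_{l-1}$ by replacing the factor $\nu_{K_n^l}\diamond\nu_{M_n^{l-1}}$ with $\nu_{M_n^l}$. Subordination functions do not increase $|\arg z|$, so Lemma \ref{l:free} (iv) gives $n\Re(\Lambda_{\mu_l}-\Lambda_{\mu_{l-1}})(z)\le\Gamma^l$ for $|\arg z|\le\pi-1/n$. Hence
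\[
n\Re\Delta(w)\le\sum_{l\le L}\Gamma^l,\qquad|\Im w|\le\pi-1/n .
\]
By Theorem \ref{t:one} (iii), successive conditioning and Markov's inequality, the sum of the nonnegative terms $\Gamma^l$, $\log\zeta_+^l$, $-\log\zeta_-^l$ over $l\le L$ is at most $CL\log n$ outside an event of probability $n^{-3L}$. Together with (\ref{key}) this allows us to apply Lemma \ref{l:inv} (ii) with $\delta^2=C\log n/n$. If $\delta>1$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mf}]
If $\varphi'=0$ almost everywhere, both measures are $\delta_0$, so assume otherwise. The numbers $q^l$ and $q_n^l=n^{-1}|x^{l-1}|^2+\sigma_b^2$ lie in a fixed compact subset of $(0,\infty)$.

We first locate the gates. Given the preceding layers, the $y^l_j$ are i.i.d., and their law is within $\eta_n$ of $N(0,q_n^l)$ in total variation. Here $\eta_n\to0$ is non-random and independent of $l$, and $\eta_n=0$ for Gaussian $\xi$. This follows from Lindeberg's theorem, since $\max_j|x_j^{l-1}|=o(n^{1/2})$ uniformly in $l$ and adding the Gaussian bias turns weak convergence into convergence in total variation. Also, $N(0,q)$ and $N(0,q')$ are within $C|\log q-\log q'|$ in total variation.

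Put $\beta_l=|\log q_n^l-\log q^l|$ and $d_l=d(\nu_{K_n^l},\nu_{K^l})$. The Dvoretzky--Kiefer--Wolfowitz and Hoeffding inequalities show that, outside an event of conditional probability $4e^{-2n\tau^2}$,
\begin{equation}
d_l\le\tau+\eta_n+C\beta_l,\qquad\beta_{l+1}\le\varrho\beta_l+C(\tau+\eta_n). \label{brec}
\end{equation}
Without (\ref{S}) the same holds with some finite $\varrho$. So, if (\ref{S}) holds or $L$ is bounded,
\begin{equation}
\PP\{\max_{l\le L}d_l>C(\tau+\eta_n+\beta_1)\}\le4Le^{-2n\tau^2}. \label{gates}
\end{equation}
The means of the $\nu_{K^l}$ are bounded below uniformly in $l$, and so are those of the $\nu_{K_n^l}$ when $\max_ld_l$ is small. Rescaling by $\Phi_1^2$ and using Lemma \ref{l:stab}, we obtain
\begin{equation}
d(\hn,\nu_{M^L})\le C\max_{l\le L}d_l . \label{stab}
\end{equation}
Assertion (iii) follows from (\ref{gates}) with $\tau=C\sqrt{\log(nL)/n}$, (\ref{stab}) and Theorem \ref{t:emp} (ii).

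(i) By (\ref{gates}), $\max_{l\le L_n}d_l\to0$ with probability 1. In view of (\ref{stab}) it remains to bound $d(\nu_{M_n^L},\hn)$ without (\ref{H}).

Condition (\ref{ell}) holds for every layer, conditionally on the preceding ones, with a fixed $c_1$. Indeed, for a row $X_j$ and a projection $P$ of rank $i$, Lemma \ref{l:proj} gives $|PX_j|^2\ge c_0i$ with probability at least $c_0$. By Chebyshev's inequality $n^{-1/2}|X_j\cdot x^{l-1}|\le C$ outside an event of probability $c_0/2$. Given such a row, the Gaussian bias makes the gate exceed a positive constant with probability bounded below.

Fix $\eps>0$ and take $\eta=\eta(\eps)$ from Lemma \ref{l:inv} (i). Choose $\lambda_0>0$ with $\nu_{K^l}((0,\lambda_0))\le\eps/4$ for all $l$, and put
\[
r_L=n^{-1}\min_{l\le L}\mathrm{rank}\,K_n^l=\hn((0,\infty)).
\]
With probability 1, for large $n$, we have $\nu_{K_n^l}((0,\lambda_0))\le\eps/2$ for all $l\le L_n$. Then for $l\le L\le L_n$ and $k\le(r_L-\eps)n$ the matrix $K_n^l$ has at least $k+\eps n/2$ gates not smaller than $\lambda_0$. Apply Theorem \ref{t:one} (i), (ii) and a union bound over $k$ and $l$. Since $\sum_nnL_ne^{-cn}<\infty$, with probability 1 and for large $n$
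\[
\zeta^l_+\le e^{\eta n/2},\qquad\zeta_k^l\ge e^{-\eta n/2}\qquad(l\le L\le L_n,\ \eps n\le k\le(r_L-\eps)n).
\]
By (\ref{key}), $|\Delta(s)|\le\eta L$ whenever $u_{\hn}(e^s)\in[2\eps,r_L-2\eps]$.

Suppose that $F_{\hn}(s)\in[8\eps,r_L-8\eps]$. By (\ref{conv}) and the symmetry of $p_0$ we have $u_{\hn}(e^s)\in[4\eps,r_L-4\eps]$. The function $u_{\hn}(e^s)$ is $2/L$-Lipschitz in $s$, so $|\Delta|\le\eta L$ on $[s-\eps L,s+\eps L]$. Lemma \ref{l:inv} (i) then gives $|F_{\nu_{M_n^L}}(s)-F_{\hn}(s)|\le\eps$. Both functions are monotone with values in $[0,r_L]$, and $F_{\hn}$ increases continuously from $0$ to $r_L$. Hence $d(\nu_{M_n^L},\hn)\le16\eps$, which proves (i).

(ii) Integrating the tail bounds behind (\ref{brec}), we get $\E\beta_{l+1}\le\varrho\E\beta_l+C(n^{-1/2}+\eta_n)$ and then $\sup_l\E d_l\to0$. None of the gate distributions has an atom at $0$. So Lemma \ref{l:free} (iv) and integration by parts give, for any $A>0$,
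\begin{align*}
\sup_{t>0}|\Lambda_{\hn}(t)-\Lambda_{\nu_{M^L}}(t)|&\le\sum_{l\le L}\int|F_{\nu_{K_n^l}}-F_{\nu_{K^l}}|\,ds\\
&\le\sum_{l\le L}\Big(2Ad_l+\frac1A\int\log^2\lambda\,(\nu_{K_n^l}+\nu_{K^l})(d\lambda)\Big).
\end{align*}
The last integral has bounded expectation because $\E(y_j^l)^2\le C$. Thus the expectation of the left-hand side divided by $L$ tends to $0$ uniformly in $L$. It remains to use Markov's inequality, Lemma \ref{l:inv} (i) and Theorem \ref{t:emp} (i).

(iv) Condition (\ref{S}) follows from Remark \ref{r:main} (i). The $y_j^l$ are conditionally centered Gaussian, so the ranks $N_l$ of $K_n^l$ are independent binomial variables with parameters $(n,1/2)$, while $\nu_{M^L}((0,\infty))=1/2$. Hence $d_n^L\ge1/2-\min_{l\le L}N_l/n$. By Stirling's formula $\PP\{N_l\le n/2-\delta n\}\ge ce^{-C\delta^2n}$ for $0\le\delta\le1/8$. If $\delta$ is a small multiple of $\min\{1,\sqrt{\log(nL)/n}\}$, this probability is at least $c(nL)^{-1/2}$. Independence in $l$ completes the proof.
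\end{proof}

\section{Auxiliary Results.}

We begin with the passage from one layer to the next, i.e., with a precise form of (\ref{idea}). The lemmas that follow it do not depend on it.

\begin{theorem}\label{t:one}
Let $R$ be a non-random positive semidefinite $n\times n$ matrix. Let $(X_j,K_j)$, $j\le n$, be i.i.d.\ pairs, where the components of $X_j\in\R^n$ are independent copies of $\xi$ satisfying (\ref{xi}), and $K_j\ge0$ may depend on $X_j$ in any way. Let $X$ have the rows $X_j$, let $K=\mathrm{diag}\{K_j\}$, and put $M=n^{-1}K^{1/2}XRX^TK^{1/2}$. Define $\zeta_k$, $0\le k\le n$, by
\begin{equation}
e_k(M)=\zeta_k\,\frac{k!}{n^k}\,e_k(K)\,e_k(R), \label{zeta}
\end{equation}
with $\zeta_k=1$ if $e_k(K)e_k(R)=0$, in which case both sides vanish. Put $\zeta_+=\max_k\zeta_k$ and $\zeta_-=\min_k\zeta_k$.

(i) We have $\E\zeta_+\le e^{o(n)}$ and, under (\ref{H}), $\E\zeta_-^{-\varkappa/4}\le e^{o(n)}$. Here $o(n)$ depends only on the law of $\xi$.

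(ii) Suppose that $K_j\le\Phi_1^2$ and that, for some $c_1\in(0,1)$ and every orthogonal projection $P$ of any rank $i\ge1$,
\begin{equation}
\PP\{K_j\ge c_1,\ |PX_j|^2\ge c_1i\}\ge c_1 . \label{ell}
\end{equation}
Given $\eps,\eta,\lambda_0>0$, there are $c>0$ and $n_0$, depending only on these numbers, $c_1$, $\Phi_1$ and the law of $\xi$, such that for $n\ge n_0$ and $k\ge\eps n$
\[
\PP\big\{\zeta_k<e^{-\eta n},\ \#\{j:K_j\ge\lambda_0\}\ge k+\eps n\big\}\le e^{-cn}.
\]

(iii) Suppose that $\xi$ is Gaussian and that $K_j$ is a function of $X_j\cdot x$ and of a variable independent of $X_j$, where $x$ is non-random. Put
\[
\Gamma=\sup_{|\arg z|\le\pi-1/n}n\,\Re\big(\Lambda_{\nu_M}(z)-\Lambda_{\nu_K\diamond\nu_R}(z)\big)\ge0 .
\]
Then $\E\,(e^\Gamma\zeta_+/\zeta_-)^c\le n^C$ with absolute constants $c,C$.
\end{theorem}

\begin{proof}
Let $R_\alpha$ be the eigenvalues of $R$. For index sets $S,I$ write $K_S=\prod_{j\in S}K_j$ and $R_I=\prod_{\alpha\in I}R_\alpha$. Let $X_S$ consist of the rows with indices in $S$, and $V_I$ of the orthonormal eigenvectors of $R$ with indices in $I$. Since $\zeta_0=1$, and $\zeta_k=1$ if $e_k(R)=0$, consider $k\ge1$ with $e_k(R)>0$. If $e_k(K)>0$, the Cauchy--Binet formula gives
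\begin{equation}
\zeta_k=\sum_{|S|=|I|=k}w_Sv_IZ_{S,I},\quad w_S=\frac{K_S}{e_k(K)},\quad v_I=\frac{R_I}{e_k(R)},\quad Z_{S,I}=\frac{\det(X_SV_I)^2}{k!}. \label{CB}
\end{equation}
Set $w_S=0$ if $e_k(K)=0$. By convexity, for $s=1$ and for $s<0$,
\begin{equation}
\zeta_k^s\le1+\sum_{S,I}w_Sv_IZ_{S,I}^s . \label{jen}
\end{equation}

(i) In the notation of Lemma \ref{l:sel} with $N=n$, $m=k$ and $V=V_I$, we have $Z_{S,I}=\prod_i\rho_i(S)$. Apply that lemma with $f_i(\rho)=\rho$. By Lemma \ref{l:proj}, $\eps_i\to0$ uniformly in $n$, so for each $\eps>0$ the resulting bound is $(n+1)(1+\eps)^nC(\eps)$.

Under (\ref{H}) take $f_i(\rho)=\rho^{-\varkappa/4}$. Then $(f_i-1)_+\le C|\rho-1|+\rho^{-\varkappa/4}\mathbf 1_{\rho<c_0}$, and Lemma \ref{l:proj} with the Schwarz inequality gives $\eps_i\le C\E|\rho-1|+Cn^{\varkappa/2}e^{-c_0i/2}$. So $\eps_i\le\eps$ for $i\ge C(\eps)\log n$, and the bound is $(n+1)(1+\eps)^ne^{C(\eps)\log^2n}$. In both cases it remains to use (\ref{jen}) and to sum over $k$.

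(ii) We may assume $k\le(1-\eps)n$. Let $r=\lceil\delta n\rceil$ and $n'=\lceil2r/c_1\rceil$, with $\delta>0$ so small that $n'\le\eps n/2$. We keep the last $n'$ rows in reserve. Put $N=n-n'$, $m=k-r$ and $K'=\mathrm{diag}\{K_j\}_{j\le N}$. Let $w'_S=K_S/e_m(K')$ for $m$-subsets $S$ of $\{1,\dots,N\}$.

Call a pair $(S,I)$, $|I|=k$, good if the following two conditions hold.

(a) $\prod_{i=r+1}^k\rho_i(S)\ge e^{-\eta n/2}$, where $\rho_i(S)$ is defined in Lemma \ref{l:sel} with $V=V_I$.

(b) One can append to $S$, one after another, $r$ reserve rows with $K_j\ge c_1$ such that the squared distances from $V_I^TX_j$ to the span of the preceding vectors are at least $c_1r,c_1(r-1),\dots,c_1$.

Take $f_i(\rho)=\max\{1,1/\rho\}$ for $\rho\ge c_0$ and $f_i(\rho)=e^{c_0i/2}$ for $\rho<c_0$. Then $\eps_i\to0$ by Lemma \ref{l:proj}. If (a) fails, then $\prod_if_i(\rho_i)\ge\min\{e^{\eta n/2},e^{c_0r/2}\}$. So by Lemma \ref{l:sel} the expected $w'_Sv_I$-weight of the pairs violating (a) is at most $e^{-cn}$.

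Next fix the first $N$ rows and a pair satisfying (a), and inspect the reserve rows in turn. By (\ref{ell}), each is suitable with conditional probability at least $c_1$ until $r$ have been found. So (b) fails with probability at most $e^{-r/4}$, by Chernoff's bound.

By Markov's inequality, outside an event of probability $e^{-cn}$, either $e_m(K')=0$ or the good pairs have total weight at least $1/2$. A good pair gives a $k$-set $S'\supset S$ with $K_{S'}Z_{S',I}\ge K_Sc_1^{2r}e^{-\eta n/2}$, and distinct $S$ give distinct $S'$. Thus, if $e_k(K)>0$, (\ref{CB}) yields
\[
\zeta_k\ge\tfrac12c_1^{2r}e^{-\eta n/2}e_m(K')/e_k(K).
\]
On the event in (ii), $K'$ has at least $k+\eps n/2$ gates not smaller than $\lambda_0$. Since $(i+1)e_{i+1}(K')=\sum_{|S|=i}K_S\sum_{j\le N,\,j\notin S}K_j$, we get
\[
\lambda_0\eps/2\le e_{i+1}(K')/e_i(K')\le2\Phi_1^2/\eps,\qquad\eps n/2\le i<k .
\]
Hence $e_k(K)\le(1+\Phi_1^2)^{n'}\max_{0\le j\le n'}e_{k-j}(K')\le C^{n'}e_m(K')$, with $C$ independent of $\delta$. For small $\delta$ this gives $\zeta_k\ge e^{-\eta n}$.

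(iii) Fix $I$. The quantity $Z_{S,I}$ does not depend on the orthonormal basis of the range of $V_I$. Choose a basis all of whose vectors but the first are orthogonal to $x$, and let $g$ be the first column of $XV_I$. The other columns are independent of $(g,K)$. So, given $(g,K)$, the variable $Z_{S,I}$ is distributed as $k^{-1}|g_S|^2\prod_{i<k}(\chi_i^2/i)$ with independent chi-square variables $\chi_i^2$. We have $\min_jg_j^2\le k^{-1}|g_S|^2\le|g|^2$ and $\E(\chi_i^2/i)^{-1/4}=1+O(1/i)$. Therefore (\ref{jen}) gives
\begin{equation}
\E\zeta_++\E\zeta_-^{-1/4}\le n^C. \label{gz}
\end{equation}

To bound $\Gamma$ we may assume $K,R\ne0$. Put $\mu=\nu_K\diamond\nu_R$. Resample the component of each row of $X$ along $x$, keeping $K$. We obtain a standard Gaussian matrix $\widetilde X$, independent of $K$, with $\mathrm{rank}(X-\widetilde X)\le1$. Mark the corresponding quantities with a tilde. Then (\ref{gz}) holds for $\widetilde\zeta_\pm$, and $d(\nu_M,\nu_{\widetilde M})\le1/n$.

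For $|\arg z|\le\pi-1/n$ the function $\lambda\mapsto\log(|1+z\lambda|/(1+|z|\lambda))$ has total variation $-2\log\cos(\frac12\arg z)\le2\log(\pi n)$. Integrating it against $\nu_M-\nu_{\widetilde M}$ and using Lemma \ref{l:disc} with $L=1$ and $t=|z|$ for both matrices, we get
\begin{equation}
\Gamma\le\widetilde\Gamma+\log(\zeta_+/\widetilde\zeta_-)+C\log n. \label{gg}
\end{equation}

Now condition on $K$, and put $\mathcal P(z)=\det(1+z\widetilde M)$. By Lemma \ref{l:free} (iii), $\Re\Lambda_\mu$ is 1-Lipschitz in $\log z$, up to the cut. So the function
\[
H(s)=n\big(\Lambda_\mu(e^s)-\Re\Lambda_\mu(-e^s)\big)\ge0
\]
is $2n$-Lipschitz, and $\int H\,ds\le n\int\log\frac{1+e^s}{|1-e^s|}\,ds=Cn$. Let $|\arg z|\le\pi-1/n$. If $H(\log|z|)\le3$, we use $|\mathcal P(z)|\le\mathcal P(|z|)$, Lemma \ref{l:disc} and $\Re\Lambda_\mu(z)\ge\Re\Lambda_\mu(-|z|)$ to obtain
\[
\log|\mathcal P(z)|-n\Re\Lambda_\mu(z)\le\log\widetilde\zeta_++C\log n .
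\]
Otherwise the disc $|w-\log z|<1/n$ lies in $\mathcal D=\{w:H(\Re w)\ge1,\ |\Im w|<\pi\}$, a set of area at most $Cn$. The mean value inequality gives
\[
|\mathcal P(z)|^2e^{-2n\Re\Lambda_\mu(z)}\le n^2\int_{\mathcal D}|\mathcal P(e^w)|^2e^{-2n\Re\Lambda_\mu(e^w)}\,d^2w .
\]
The right-hand side does not depend on $z$, and its expectation is at most $Cn^9$ by Lemma \ref{l:dual}. Hence $\E e^{\widetilde\Gamma}\le n^C$. Combining this with (\ref{gz}), (\ref{gg}) and H\"older's inequality proves (iii).
\end{proof}

The next lemma explains why the dependence of the gates on the rows is harmless. Up to a factor $N+1$, the weights $w_S$ select the rows whose scores exceed a threshold, and given the threshold these rows are independent.

\begin{lemma}\label{l:sel}
Let $(X_j,K_j)$, $j\le N$, be i.i.d.\ pairs as in Theorem \ref{t:one}, let $V$ be a non-random $n\times k$ matrix with orthonormal columns, and let $1\le m\le\min\{k,N\}$. For $S=\{j_1<\dots<j_m\}$ put $w_S=K_S/e_m(K_1,\dots,K_N)$, with $0/0=0$. For $i=k,\dots,k-m+1$ let $i\rho_i(S)$ be the squared distance from $V^TX_{j_{k-i+1}}$ to the span of the preceding vectors $V^TX_j$, $j\in S$. If these are linearly dependent, their span is first enlarged, by a fixed measurable rule, to dimension $k-i$.

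Let $f_i\ge0$ and $\eps_i=\sup_P\E(f_i(|PX_1|^2/i)-1)_+$, where $P$ runs over the orthogonal projections of rank $i$. Then for every $\eps>0$
\[
\E\sum_{|S|=m}w_S\prod_if_i(\rho_i(S))\le(N+1)(1+\eps)^N\prod_i\max\{1,\eps_i/\eps\}.
\]
\end{lemma}

\begin{proof}
Let $Y_j=\log K_j+\ell_j$, where the $\ell_j$ are independent variables with density $p_0$. Given all $(X_j,K_j)$, the events $\{Y_j>-\log t\}$ are independent and have probabilities $tK_j/(1+tK_j)$. If $e_m>0$, take $t=e_{m-1}/e_m$. By Newton's inequalities $t^me_m$ is then a largest term of $\prod_j(1+tK_j)=\sum_it^ie_i$. Hence
\[
w_S\le(N+1)\frac{t^mK_S}{\prod_j(1+tK_j)}\le(N+1)\,\PP\{\min_{j\in S}Y_j>\max_{j\notin S}Y_j\mid X,K\}.
\]
Let $U_j$ be the uniform variable on $[0,1]$ obtained from $Y_j$ by its distribution function, with independent randomization at the atoms. The triples $(X_j,K_j,U_j)$ are i.i.d., and $Y_j>Y_{j'}$ implies $U_j>U_{j'}$ almost surely. By symmetry the expectation in question is at most
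\[
(N+1)\binom Nm\E\Big\{\prod_if_i(\rho_i(\{1,\dots,m\}))\prod_{j\le m}\mathbf 1_{U_j>1-p}\Big\},\qquad1-p=\max_{j>m}U_j ,
\]
where $p=1$ if $m=N$. Fix $p$ and integrate over the triples $m,m-1,\dots,1$ in this order. Each integration gives a factor at most $p+\eps_i\le(p+\eps)\max\{1,\eps_i/\eps\}$. Finally, for $m<N$,
\[
\binom Nm\E(p+\eps)^m\le\binom Nm(N-m)\int_{-\eps}^1(1-p)^{N-m-1}(p+\eps)^m\,dp=(1+\eps)^N,
\]
and for $m=N$ the left-hand side equals $(1+\eps)^N$.
\end{proof}

\begin{lemma}\label{l:proj}
Let the components of $X\in\R^n$ be independent copies of $\xi$ satisfying (\ref{xi}). Let $P$ be an orthogonal projection of rank $i$, and $\rho=|PX|^2/i$. Uniformly in $n$ and $P$, we have $\E|\rho-1|\to0$ as $i\to\infty$ and, for some $c_0\in(0,1/2)$,
\[
\PP\{\rho\ge c_0\}\ge c_0,\qquad\PP\{\rho<c_0\}\le Ce^{-c_0i}.
\]
Under (\ref{H}) we also have $\E\rho^{-\varkappa/2}\le Cn^\varkappa$.
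\end{lemma}

\begin{proof}
Write $\xi=\xi'+\xi''$, where $\xi'$ is the centered truncation of $\xi$ at level $A$. Then $\delta_A^2=\E\xi''^2\to0$ as $A\to\infty$. For the corresponding $\rho',\rho''$ we have $\E\rho''=\delta_A^2$, $|\E\rho'-1|\le2\delta_A$ and $\mathrm{Var}\,\rho'\le CA^4/i$. Hence $\E|\rho-1|\le C(\delta_A+A^2i^{-1/2})$. Also $\rho\le2\rho'+2\rho''$, so
\[
1/2\le\E\rho\mathbf 1_{\rho\ge1/2}\le2\delta_A^2+CA^2\,\PP\{\rho\ge1/2\}^{1/2}.
\]
This proves the first two assertions.

Choose $A$ such that $\PP\{|\xi|\le A\}\ge1/2$ and the conditional variance $\sigma_A^2$ of $\xi$ given $|\xi|\le A$ is positive. Let $T=\{\alpha:|X_\alpha|\le A\}$. Since $0\le P_{\alpha\alpha}\le1$ and $\mathrm{Tr}\,P=i$, Chernoff's bound gives $\sum_{\alpha\in T}P_{\alpha\alpha}\ge i/4$ outside an event of probability $e^{-i/16}$. Condition on such a $T$ and on the components outside $T$. Then $|PX|$ is a convex 1-Lipschitz function of independent variables in $[-A,A]$, and its second moment is at least $\sigma_A^2i/4$. By Talagrand's inequality \cite{Ta}, it deviates from its median by $t$ or more with probability at most $4e^{-t^2/16A^2}$. So the median is at least $\sigma_A\sqrt i/2-CA$, and the third assertion follows.

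For the last one take a unit vector $v$ in the range of $P$. Then $\rho\ge(v\cdot X)^2/n$. Some component of $v$ is at least $n^{-1/2}$ in modulus, and we apply (\ref{H}) to the corresponding component of $X$.
\end{proof}

We turn to the free convolution and recall three known facts about measures different from $\delta_0$.

First, $u_\nu$ maps $(0,\infty)$ increasingly onto $(0,\nu((0,\infty)))$. If $t_\nu$ is its inverse, then $(1-u)t_\nu(u)/u$ is the $S$-transform of $\nu$ at $-u$. It is multiplicative under $\boxtimes$ and equals $1/(1-u)$ for $\nu_{MP}$ \cite{BV}.

Second, the mass given to $(0,\infty)$ by $\nu\boxtimes\nu'$ is the smaller of the masses given to it by $\nu$ and $\nu'$ \cite{Bel}.

Third, $u_{\nu\boxtimes\nu'}=u_\nu\circ\omega$, where the subordination function $\omega$ is an analytic self-map of $\mathbb C\setminus(-\infty,0]$ with $\omega(\bar z)=\overline{\omega(z)}$ and $0<\arg\omega(z)\le\arg z$ for $\Im z>0$ \cite{Bi,BB}.

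\begin{lemma}\label{l:free}
Let $L\ge1$, $\kappa_0,\dots,\kappa_L\ne\delta_0$ and $\mu=\kappa_1\diamond\dots\diamond\kappa_L\diamond\kappa_0$. Put $u=u_\mu(z)$, and let $\omega_l=\omega_l(z)$ be the subordination functions, so that $u=u_{\kappa_l}(\omega_l)$.

(i) We have
\[
z=\omega_0\prod_{l=1}^L\frac{\omega_l}u,\qquad\Lambda_\mu(z)=\sum_{l=0}^L\Lambda_{\kappa_l}(\omega_l)-Lu .
\]

(ii) For $\Im z>0$ put $\psi=\arg u$, $\theta_l=\arg\omega_l$, $\alpha_l=\theta_l-\psi$ and $I_l=\int|\omega_l\lambda/(1+\omega_l\lambda)|^2\kappa_l(d\lambda)$. Then $\alpha_l>0$ and
\begin{equation}
\arg z=\psi+\sum_{l=0}^L\alpha_l,\qquad I_l\sin\theta_l=|u|\sin\alpha_l,\qquad|u|^2\le I_l . \label{ang}
\end{equation}

(iii) We have $|u|\le1$, and $F_\mu$ is $2/L$-Lipschitz.

(iv) Let $\mu'$ correspond to $\kappa_0',\dots,\kappa_L'\ne\delta_0$, and let $\omega_{l,\tau}$ correspond to the measures $(1-\tau)\kappa_l+\tau\kappa_l'$. Then
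\[
\Lambda_{\mu'}(z)-\Lambda_\mu(z)=\int_0^1\sum_{l=0}^L(\Lambda_{\kappa'_l}-\Lambda_{\kappa_l})(\omega_{l,\tau}(z))\,d\tau .
\]
\end{lemma}

\begin{proof}
(i) For $z>0$ the first formula is the multiplicativity of the $S$-transform. It implies
\begin{equation}
u\sum_{l=0}^Ld\log\omega_l-L\,du=u\,d\log z . \label{diff}
\end{equation}
So the two sides of the second formula have the same differential, and both vanish as $z\downarrow0$. Both formulas extend analytically.

(ii) The imaginary part of $u/\omega_l=\int\lambda(1+\omega_l\lambda)^{-1}\kappa_l(d\lambda)$ gives the second relation in (\ref{ang}). Since $\psi,\theta_l\in(0,\pi)$, it also gives $\alpha_l>0$. The first relation follows from (i) by continuity from the positive semiaxis. The third is the Schwarz inequality.

(iii) Let $\Im z>0$ and $\beta=-\arg(1-u)\in(0,\pi)$. By (\ref{ang}), $\sin\alpha_l\ge|u|\sin(\alpha_l+\psi)$. This means $\Im((1-u)e^{i\alpha_l})\ge0$, i.e., $\alpha_l\ge\beta$. Thus $\psi+(L+1)\beta<\pi$. The sine rule in the triangle with vertices $0,1,u$ gives $|u|=\sin\beta/\sin(\psi+\beta)\le1$. Hence $\Im u=|1-u|\sin\beta\le2\pi/L$. By (\ref{conv}), $\vartheta(F_\mu*p_\vartheta)'\le2\pi/L$, and we let $\vartheta\to\pi$.

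(iv) Let $z>0$. Since $0<tu_\nu'(t)<u_\nu(t)$ for $t>0$, we have $d\log\omega_l/du>1/u$ and hence $d\log z/du>0$. By the implicit function theorem $u$ and the $\omega_{l,\tau}$ are smooth in $\tau$. Differentiate the second formula of (i) in $\tau$ at fixed $z$. By (\ref{diff}) only the explicit dependence of the measures on $\tau$ contributes, which proves (iv) for $z>0$. The $\omega_{l,\tau}$ omit a half-line, so by Vitali's theorem they are jointly continuous in $(\tau,z)$. Therefore both sides are analytic in $z$.
\end{proof}

\begin{lemma}\label{l:disc}
Let $M^0,\dots,M^L$ and $K^1,\dots,K^L$ be positive semidefinite $n\times n$ matrices, with $M^0,K^l\ne0$, and let $e_k(M^l)=\zeta_k^l\,k!\,n^{-k}e_k(K^l)e_k(M^{l-1})$ with $\zeta_k^l\ge0$. Put $\mu=\nu_{K^1}\diamond\dots\diamond\nu_{K^L}\diamond\nu_{M^0}$. If $t>0$ and $k_*$ is an integer nearest to $nu_\mu(t)$, then, with an absolute $C$,
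\[
\sum_l\log\zeta_{k_*}^l-CL\log n\le n\big(\Lambda_{\nu_{M^L}}(t)-\Lambda_\mu(t)\big)\le\sum_l\log\max_k\zeta_k^l+CL\log n .
\]
\end{lemma}

\begin{proof}
Put $K^0=M^0$, and take $u,\omega_l$ from Lemma \ref{l:free} with $z=t$. Let $N_l$ have the law $\PP\{N_l=k\}=\omega_l^ke_k(K^l)/\det(1+\omega_lK^l)$. It is a sum of $n$ independent Bernoulli variables, and $\E N_l=nu$. Let $\Pi_k=(nu)^ke^{-nu}/k!$. By Lemma \ref{l:free} (i),
\[
\det(1+tM^L)\,e^{-n\Lambda_\mu(t)}=\sum_{k=0}^n\PP\{N_0=k\}\prod_{l=1}^L\zeta_k^l\,\frac{\PP\{N_l=k\}}{\Pi_k}.
\]
We have $\PP\{N_l=k\}\le\inf_{s>0}s^{-k}e^{nu(s-1)}\le e\sqrt n\,\Pi_k$, which gives the upper bound.

For the lower bound keep the term $k=k_*$ and use $\Pi_k\le1$. It suffices to show that $\PP\{N_l=k_*\}\ge1/(2(n+1)^2)$. The law of $N_l$ is unimodal. If it has a mode not smaller than $k_*$, then by Markov's inequality
\[
(k_*+1)\PP\{N_l=k_*\}\ge\PP\{N_l\le k_*\}\ge1-\frac{nu}{k_*+1}\ge\frac1{2(k_*+1)} .
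\]
Otherwise we apply the same argument to $n-N_l$.
\end{proof}

The following bound holds for all complex $z$, with no regularity assumptions on the two spectra.

\begin{lemma}\label{l:dual}
Let $K,R\ne0$ be non-random positive semidefinite matrices, let $X$ be standard Gaussian, and put $\mu=\nu_K\diamond\nu_R$. Then, with an absolute $C$,
\[
\E|\det(1+zn^{-1}KXRX^T)|^2\le Cn^6e^{2n\Re\Lambda_\mu(z)} .
\]
\end{lemma}

\begin{proof}
We may assume that $K,R$ are diagonal and, by symmetry and continuity, that $\Im z>0$. Let $G$ have independent $N(0,v)$ entries with $v=1/(n+1)$. Let $Q=(Q_1,\dots,Q_6)$ have independent circular complex Gaussian components with $\E|Q_i|^2=v$. For $a\in\mathbb C$ put
\[
T(a;Q)=(1+aQ_1)(1+\bar aQ_2)+|a|^2(Q_3Q_4+Q_5Q_6).
\]
We claim that
\begin{equation}
\E|\det(1+zKGRG^T)|^2=\E\prod_jT(K_j;Q)\prod_\alpha T(zR_\alpha;\overline Q). \label{dual}
\end{equation}
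Take anticommuting variables $\psi_j^a,\chi_\alpha^a$, $a=1,\dots,4$. Let $\langle\cdot\rangle$ be the Gaussian Berezin average whose nonzero covariances are, up to antisymmetry,
\[
\langle\psi_j^1\psi_j^2\rangle=\langle\psi_j^3\psi_j^4\rangle=K_j,\qquad\langle\chi_\alpha^1\chi_\alpha^2\rangle=-zR_\alpha,\qquad\langle\chi_\alpha^3\chi_\alpha^4\rangle=-\bar zR_\alpha .
\]
By the Cauchy--Binet formula $|\det(1+zKGRG^T)|^2=\langle\exp\sum_{a,j,\alpha}G_{j\alpha}\psi_j^a\chi_\alpha^a\rangle$. Write $\Psi_{ab}=\sum_j\psi_j^a\psi_j^b$ and $\Xi_{ab}=\sum_\alpha\chi_\alpha^a\chi_\alpha^b$. The mean of the exponential over $G$ is
\[
\exp\Big(-v\sum_{a<b}\Psi_{ab}\Xi_{ab}\Big)=\E\exp\sum_{a<b}(Q_{ab}\Psi_{ab}-\overline Q_{ab}\Xi_{ab}),
\]
where $(Q_{12},Q_{34},-Q_{13},Q_{24},Q_{14},Q_{23})=Q$. The Berezin average now factorizes over $j$ and $\alpha$, and this gives (\ref{dual}).

Apply Lemma \ref{l:free} with $L=1$, $\kappa_1=\nu_K$ and $\kappa_0=\nu_R$. Put $h=\omega_1$ and $g=u/\omega_1$, so that $zg=\omega_0$. The numbers $a_j=K_j/(1+hK_j)$ and $a'_\alpha=zR_\alpha/(1+zgR_\alpha)$ satisfy $\sum_ja_j=ng$ and $\sum_\alpha a_\alpha'=nh$. Let $A=n^{-1}\sum_j|a_j|^2$ and $B=n^{-1}\sum_\alpha|a'_\alpha|^2$. By (\ref{ang}),
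\[
AB=\frac{I_0I_1}{|u|^2}=\frac{\sin\alpha_0\sin\alpha_1}{\sin\theta_0\sin\theta_1}=1-\frac{\sin\psi\,\sin(\arg z)}{\sin\theta_0\sin\theta_1}<1 .
\]
(This is the inequality behind the uniqueness proof in \cite{Pa}.) Replacing $(K,R)$ by $(cK,R/c)$ changes neither $\mu$ nor the determinant, and multiplies $A$ by $c^2$ and $B$ by $c^{-2}$. So we may assume $A=B\le1$, and then $|g|,|h|\le1$.

For polynomials $f_1,f_2$ we have the shift identity
\[
\E f_1(Q_1)f_2(\overline Q_1)=\E f_1(Q_1+h)f_2(\overline Q_1+g)\,e^{-(hg+h\overline Q_1+gQ_1)/v},
\]
which is checked on exponentials and then differentiated. Apply it in (\ref{dual}) to $Q_1$ with $(h,g)$ and to $Q_2$ with $(\bar h,\bar g)$. The factors become $|1+hK_j|^2T(a_j;Q)$ and $|1+zgR_\alpha|^2T(a'_\alpha;\overline Q)$. The inequality of arithmetic and geometric means gives
\[
|T(a;Q)|\le1+\Re(aQ_1+\bar aQ_2)+\tfrac12|a|^2|Q|^2\le\exp\big(\Re(aQ_1+\bar aQ_2)+\tfrac12|a|^2|Q|^2\big).
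\]
In the product the linear terms add up to $n\ell$, where $\ell=\Re(gQ_1+\bar gQ_2+h\overline Q_1+\bar h\overline Q_2)$ satisfies $|\ell|\le3|Q|$. The quadratic terms add up to at most $n|Q|^2$. The shift contributes a factor of modulus $e^{-(n+1)(2\Re u+\ell)}$. By Lemma \ref{l:free} (i), the right-hand side of (\ref{dual}) is therefore at most
\[
e^{2n\Re\Lambda_\mu(z)-2\Re u}\Big(\frac{n+1}\pi\Big)^6\int_{\mathbb C^6}e^{-|Q|^2+3|Q|}\,dQ\le Cn^6e^{2n\Re\Lambda_\mu(z)} .
\]
It remains to replace $z$ by $z(n+1)/n$. Since $|u|\le1$, this changes $n\Lambda_\mu$ by at most 1.
\end{proof}

We now convert bounds on $\Lambda$ into bounds on the Kolmogorov distance.

\begin{lemma}\label{l:inv}
Let $L\ge1$ be an integer, let $F_\mu$ be $2/L$-Lipschitz, let $\nu$ be arbitrary, and put $\Delta(w)=(\Lambda_\nu-\Lambda_\mu)(e^w)$ for $|\Im w|<\pi$.

(i) For every $\eps>0$ there is $\eta>0$, depending only on $\eps$, such that $|\Delta|\le\eta L$ on $[s-\eps L,s+\eps L]$ implies $|F_\nu(s)-F_\mu(s)|\le\eps$.

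(ii) Let $0<\delta\le1$. If $|\Delta|\le\delta^2L$ on $\R$ and $\Re\Delta\le\delta^2L$ for $|\Im w|\le\pi-\delta/2$, then $d(\nu,\mu)\le C\delta$ with an absolute $C$.
\end{lemma}

\begin{proof}
(i) Otherwise there is a sequence of counterexamples with $\eta\to0$. Dilating the measures, we may take $s=0$. Along a subsequence either $L$ is constant or $L\to\infty$.

Let $L$ be constant. The functions $\Delta'(w)=(u_\nu-u_\mu)(e^w)$ are uniformly bounded on compact subsets of the strip, so $\Delta\to0$ in the strip by Vitali's theorem. By Helly's theorem we may assume that $F_\nu\to F$ and $F_\mu\to\widetilde F$ pointwise, with $F$ monotone and $\widetilde F$ continuous. By (\ref{conv}), $(F-\widetilde F)*p_\vartheta=0$ for all $\vartheta<\pi$. Hence $F=\widetilde F$ almost everywhere, and then everywhere. This is a contradiction.

Let $L\to\infty$, and put $h=\sqrt\eta L+\sqrt L=o(L)$. The functions $\Lambda(e^s)$ are convex in $s$, with derivatives $u(e^s)$. Comparing their increments over $[h,2h]$, we get
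\[
F_\nu(0)-e^{-h}\le u_\nu(e^h)\le u_\mu(e^{2h})+2\eta L/h\le F_\mu(0)+Ch/L+2\sqrt\eta .
\]
The interval $[-2h,-h]$ gives the opposite inequality in the same way. So $F_\nu(0)-F_\mu(0)\to0$, again a contradiction.

(ii) We use Esseen's smoothing inequality: if $p$ is a probability density with $\int_{-a}^ap\ge3/4$, then
\begin{equation}
d(\nu,\mu)\le2\sup|(F_\nu-F_\mu)*p|+6a/L . \label{ess}
\end{equation}
It holds because, by monotonicity, $F_\nu-F_\mu$ stays within $4a/L$ of any of its values, in one direction, on an adjacent interval of length $2a$.

Put $\theta=L\delta$. If $\theta\ge1$, let $p$ be the convolution of $p_0$ with the uniform density on $[0,\theta]$. Then $|(F_\nu-F_\mu)*p(s)|=|\Delta(s)-\Delta(s-\theta)|/\theta\le2\delta$, and we can take $a=C\theta$.

If $\theta<1$, apply the Borel--Carath\'eodory inequality to $\Delta-\Delta(s)$ in the disc of radius $\pi-\delta/2$ centered at $s\in\R$. Since $\theta\ge\delta$, it gives
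\[
|\Im\Delta(s+i(\pi-\theta))|\le\frac{2\pi}{\theta-\delta/2}\cdot2\delta^2L\le8\pi\delta .
\]
Use (\ref{conv}) and (\ref{ess}) with $p=p_{\pi-\theta}$. Since $p(s)\le C\theta/s^2$, we can again take $a=C\theta$.
\end{proof}

The last lemma shows that errors in the distributions of the gates do not accumulate with the depth.

\begin{lemma}\label{l:stab}
Let $\kappa_l,\kappa_l'$, $1\le l\le L$, be supported in $[0,1]$ and have means at least $m>0$. Then, with an absolute $C$,
\[
d(\kappa_1\diamond\dots\diamond\kappa_L\diamond\delta_1,\ \kappa'_1\diamond\dots\diamond\kappa'_L\diamond\delta_1)\le Cm^{-1}\max_ld(\kappa_l,\kappa_l').
\]
\end{lemma}

\begin{proof}
For $\Im\omega>0$ the function $\arg(1+\omega\lambda)$ increases in $\lambda$. So $|\Im(\Lambda_{\kappa_l'}-\Lambda_{\kappa_l})(\omega)|\le d(\kappa_l,\kappa_l')\arg(1+\omega)$. By Lemma \ref{l:free} (iv) and (\ref{conv}) with $\vartheta\to\pi$, it suffices to prove that
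\[
\sum_{l=1}^L\arg(1+\omega_l)\le C/m
\]
for $\Im z>0$ and any measures satisfying the hypotheses. By (\ref{ang}), $I_l^{1/2}\sin\theta_l\le\sin\alpha_l\le\alpha_l$.

Suppose that $\theta_l\le\pi/2$ or $|\omega_l|\le1/2$. Then $\arg(1+\omega_l)\le\pi/2$ and $|1+\omega_l\lambda|\le3|1+\omega_l|$ on $[0,1]$. Hence $I_l^{1/2}\ge\frac m3|\omega_l/(1+\omega_l)|$ and
\[
\sin\arg(1+\omega_l)=\Big|\frac{\omega_l}{1+\omega_l}\Big|\sin\theta_l\le\frac{3\alpha_l}m .
\]
Since $\sum_l\alpha_l<\pi$, these indices contribute at most $C/m$.

For any other index $|\omega_l\lambda/(1+\omega_l\lambda)|\ge\lambda/3$ on $[0,1]$, so $I_l^{1/2}\ge m/3$. Using $\theta_l>\pi/2$ and (\ref{ang}), we get
\[
\alpha_l\ge\frac m3\sin\theta_l\ge\frac{2m}{3\pi}(\pi-\theta_l)\ge\frac{2m}{3\pi}\sum_{j\ne l}\alpha_j .
\]
Thus $\alpha_l\ge cm\sum_j\alpha_j$. There are at most $C/m$ such indices, and each contributes at most $\pi$.
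\end{proof}

\end{document}
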